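# An index formula for open complex manifolds with non-proper reductive group actions

Claude

*Autonomous unpublished manuscript*

**Abstract.** Cheng, Hsiao and Tsai proved a local index formula for complex manifolds with a proper, locally free, cocompact action of $\mathbb C^*$. We replace $\mathbb C^*$ by any complex reductive group and remove both properness and local freeness. We assume only that the action has a compact analytic Hilbert quotient, so fixed points and non-closed orbits are allowed. No Kähler or convexity hypothesis is made. The result follows from a theorem on compact group actions, which identifies the character of ordinary Dolbeault cohomology with the index of a transversally elliptic symbol. For $\mathbb C^*$ we obtain the Cheng–Hsiao–Tsai formula with an additional residue at each fixed component. We also answer a question of Hsiao, Huang, Li and Shao about manifolds with boundary.

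## 1. Introduction

### 1.1 Previous results

Let $\mathbb C^*$ act holomorphically, properly and locally freely on a complex manifold $\Sigma$, with compact orbit space. Cheng, Hsiao and Tsai [CHT, Theorem 1.1(ii)] express the Euler characteristic of the weight $m$ cohomology of an equivariant bundle as a sum of curvature integrals. They leave open both the case of other reductive groups and a Lefschetz version. The best related results known to me are these.

* **Finite stabilizers.** For a proper cocompact action of a reductive group, the quotient is an orbifold and Kawasaki's formula [Ka] applies. See [MTTW] for refinements in Bott–Chern cohomology.
* **Manifolds with boundary.** Hsiao, Huang, Li and Shao [HHLS] treat a circle action transversal to the CR structure of a connected boundary. They prove finite dimensionality in every weight $m$, and compute the index for large $m$. They raise the question of a formula for small $|m|$.
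* **Hamiltonian actions.** Infinite stabilizers are handled on projective manifolds by Teleman [T], and in $K$-theory by Paradan [P]. Delarue, Ioos and Ramacher [DIR] give an explicit formula for singular circle reductions of compact prequantized manifolds.
* **$L^2$ theories.** Braverman [B1] computes the $L^2$ index of deformed Dirac operators. On Kähler manifolds he defines a regularized "background" cohomology and compares it with that of the symplectic reduction [B2].
* **Microlocal theory.** Guillermou [G] expresses the characters of transversally elliptic $\mathcal D$-modules by microlocal classes. This overlaps with the finiteness statement below for relatively compact subanalytic domains, but it is not a curvature formula.

### 1.2 The general theorem

Let a compact Lie group $K$, possibly disconnected, act by biholomorphisms on a complex manifold $(\Sigma,J)$. Let $E$ be an equivariant holomorphic vector bundle. The action on sections is $(ku)(x)=k\,u(k^{-1}x)$.

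For an irreducible representation $V$, let $H^q_V(\Sigma,E)$ be the cohomology of $\big((\Omega^{0,\bullet}(\Sigma,E)\otimes V^*)^K,\bar\partial\big)$. No growth condition is imposed. Thus $V\otimes H^q_V$ is the direct summand of $H^q(\Sigma,E)$ given by the $V$-isotypic forms.

Identify $\mathfrak k^*$ with $\mathfrak k$ by an invariant inner product, and put $Y_\Sigma(x)=\frac d{dt}\big|_{0}e^{tY}x$. For a smooth invariant real function $\rho$, set
$$\lambda=d^c\rho=i(\bar\partial-\partial)\rho=-d\rho\circ J,\qquad \langle\mu,Y\rangle=\lambda(Y_\Sigma),\qquad Z=\mu^{-1}(0).$$

**Definition.** The function $\rho$ is *taming* if all the sets $\Sigma_c=\{\rho\le c\}$ are compact and $Z$ is compact.

There is no condition on the Levi form of $\rho$. Fix $\Omega=\Sigma_c$ with $c>\max_Z\rho$. Its boundary is smooth, because the critical points of $\rho$ lie in $Z$.

We use the equivariant differential $d_Y=d-2\pi i\,\iota(Y_\Sigma)$. For a bundle $W$ with invariant connection $\nabla$ and curvature $R^W$, put
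$$\mathcal M^W(Y)=\nabla_{Y_\Sigma}+L_Y,\qquad \Theta^W(Y)=\tfrac{i}{2\pi}R^W+\mathcal M^W(Y).$$
Here $L_Yu=\frac d{dt}\big|_0e^{tY}u$, and the *moment* $\mathcal M^W(Y)$ is a bundle endomorphism.

For $s\in K$, let $\Sigma^s$ be the fixed set, $N_s$ its complex normal bundle, and $\mathfrak k_s$ the Lie algebra of the centralizer of $s$. Choose invariant connections on the complex bundles $T\Sigma$ and $E$. For small $Y\in\mathfrak k_s$, define a $d_Y$-closed form on $\Omega^s$ by
$$I_s(Y)=\det\!\left(\frac{\Theta^{T\Sigma^s}(Y)}{1-e^{-\Theta^{T\Sigma^s}(Y)}}\right)\frac{\operatorname{tr}\big(s\,e^{\Theta^E(Y)}\big)}{\det\big(1-s^{-1}e^{-\Theta^{N_s}(Y)}\big)} .$$

On $\Sigma^s$ the map $\mu$ takes values in $\mathfrak k_s$. So on $\Sigma^s\setminus Z$ we can define
$$\beta_\lambda(Y)=\lambda\wedge\int_0^\infty e^{\tau d_Y\lambda}\,d\tau=\sum_{j\ge0}\frac{\lambda\wedge(d\lambda)^j}{(2\pi i\langle\mu,Y\rangle+0)^{j+1}} .$$
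This is a generalized function of $Y\in\mathfrak k_s$. Pairing it with a test function gives a smooth form, since the Fourier transform of the test function decays rapidly. It satisfies $d_Y\beta_\lambda=-1$.

Let $c$ denote Clifford multiplication on $S=\Lambda^{0,\bullet}T^*\Sigma\otimes E$, for any invariant Hermitian metrics. Consider the symbol
$$\sigma(x,\xi)=c(\xi-\lambda_x):S_x^{\rm even}\to S_x^{\rm odd}.$$
It is invertible off the graph of $\lambda$. This graph meets the set $T_K^*\Sigma$ of covectors conormal to the orbits exactly over $Z$. Hence $\sigma$ is transversally elliptic, and it has an index $\operatorname{Ind}\sigma$, an invariant generalized function on $K$ [A].

**Theorem A.** *Suppose that $\Sigma$ has a taming function.*

*(a) Every $H^q_V(\Sigma,E)$ is finite dimensional.*

*(b) Put $\chi_V=\sum_q(-1)^q\dim H^q_V(\Sigma,E)$. The series $\chi(k)=\sum_V\chi_V\operatorname{tr}_V(k)$ converges as a generalized function, and $\chi=\operatorname{Ind}\sigma$.*

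*(c) For every $s\in K$, as generalized functions of small $Y\in\mathfrak k_s$,*
$$\chi(se^Y)=\int_{\Omega^s}I_s(Y)+\int_{\partial\Omega^s}\beta_\lambda(Y)\wedge I_s(Y).\tag{1}$$

Formula (1) computes each $\chi_V$. Indeed, a conjugation-invariant partition of unity on $K$ gives finitely many points $s$ and test densities $\omega_s$ on $\mathfrak k_s$ with
$$\chi_V=\sum_s\int_{\mathfrak k_s}\chi(se^Y)\,\overline{\operatorname{tr}_V(se^Y)}\,\omega_s(Y).$$
By (1), this is a finite sum of integrals of smooth forms over the compact manifolds $\Omega^s$ and $\partial\Omega^s$. The boundary terms are local, and no eta invariant occurs.

### 1.3 Consequences

Let $G=K^{\mathbb C}$ act holomorphically on $\Sigma$. An *analytic Hilbert quotient* is an invariant holomorphic surjection $\pi:\Sigma\to Q$ onto a Hausdorff complex space such that:

* $\mathcal O_Q=(\pi_*\mathcal O_\Sigma)^G$;
* $Q$ is covered by Stein open sets with Stein preimages.

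**Theorem B.** *If $\Sigma$ has a compact analytic Hilbert quotient, then it has a taming function. For every $G$-equivariant holomorphic bundle $E$,*
$$H^q_V(\Sigma,E)\cong H^q\big(Q,(\pi_*\mathcal O(E)\otimes V^*)^G\big),$$
*and the Euler characteristics of these sheaves are given by (1).*

*If a compact Lie group $K'$ acts holomorphically on $(\Sigma,E)$ and commutes with $G$, then Theorem A applies to $K\times K'$. So (1) also computes the Lefschetz numbers of $K'$ on $H_V^\bullet(\Sigma,E)$.*

Theorem B covers the manifolds of [CHT]. It also covers every smooth algebraic $G$-variety with a complete good quotient, projective or not. For Stein $G$-manifolds the hypothesis is sharp: if $Q$ is not compact, then $\mathcal O(\Sigma)^G$ is infinite dimensional.

For $K=S^1$ the formula can be made finite. Let $\chi_m$ be the Euler characteristic of the forms satisfying $t^*u=t^mu$ for $t\in S^1$, so that $\chi(t)=\sum_m\chi_mt^{-m}$. Let $\zeta$ be the generating vector field, and regard $\mu=\lambda(\zeta)$ as a real function. Split $\partial\Omega=X_+\sqcup X_-$ according to the sign of $\mu$, with the boundary orientation.

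Near $\partial\Omega$, put $\alpha=\lambda/\mu$. Choose the connections to have zero moment there, by replacing $\nabla$ with $\nabla-\alpha\mathcal M(i)$. Then $I_s(Y)=I_s(0)$ near $\partial\Omega^s$.

The fixed set of $S^1$ lies in $Z$, so it is compact. For each component $F$, define the rational function
$$f_F(t)=\int_F\operatorname{Td}(F)\,\frac{\operatorname{tr}\big(t\,e^{\frac i{2\pi}R^E}\big)}{\det\big(1-t^{-1}e^{-\frac i{2\pi}R^{N_F}}\big)},$$
where $t$ acts on $E|_F$ and on the normal bundle $N_F$.

**Theorem C.** *For a circle action with a taming function, and every $m\in\mathbb Z$,*
$$\chi_m=\sum_{s\in S^1}s^m\int_{X_+^s}\frac{\alpha}{2\pi}\wedge e^{m\,d\alpha/2\pi}\wedge I_s(0)+\sum_F\operatorname*{Res}_{t=0}\;t^{m-1}f_F(t)\,dt.\tag{2}$$
*Both sums are finite. In particular, (2) holds for every $\mathbb C^*$-action with a compact analytic Hilbert quotient.*

In the setting of [CHT] the second sum is empty, and (2) is their index formula (§5.2).

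**Theorem D.** *Let $M=\{r<0\}$ be a relatively compact domain with smooth boundary in a complex $K$-manifold, where $r$ is an invariant defining function. Let $E$ be defined near $\overline M$. Suppose that at each boundary point some $Y\in\mathfrak k$ has $d^cr(Y_M)\neq0$.*

*Then $M$ has a taming function, and $H^q_V(M,E)$ is also computed by forms smooth up to the boundary. Formula (1), and formula (2) when $K=S^1$, hold with $\Omega=\overline M$ and $\lambda=d^cr$.*

This answers the question of [HHLS] for all weights, and extends the answer to all compact groups.

**What is new.** To my knowledge, the identification in Theorem A(b) is new, as are the resulting formulas for Dolbeault cohomology in Theorems A–D. The proof uses two published index theorems, those of Braverman and of Paradan–Vergne, which are stated where they are needed. I do not extend the heat kernel limit in [CHT, Theorem 1.1(i)]. It concerns a Laplacian on horizontal forms that is defined only for locally free actions.

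## 2. Hodge theory: proof of Theorem A(a) and (b)

The index map is linear over the representation ring of $K$. Replacing $E$ by $E\otimes V^*$, we may therefore assume that $V$ is trivial. **All $E$-valued forms in this section are $K$-invariant**, and $H^\bullet$ denotes their $\bar\partial$-cohomology. After subtracting a constant from $\rho$, assume that $Z\subset\{\rho<-1\}$.

Two known ideas are used. Derivatives along orbits have order zero on invariant sections, as in [TZ] and [B1]. Weights tending to infinity relate $L^2$ cohomology to ordinary cohomology, as in [Hö].

### 2.1 An adapted metric

Choose a smooth equivariant map $\mathbf w:\Sigma\to\mathfrak k$ equal to $\mu/|\mu|^2$ on $\{\rho>-1\}$. Let $w(x)=(\mathbf w(x))_\Sigma(x)$. On $\{\rho>-1\}$ we have
$$\lambda(w)=1,\qquad d\rho(w)=0,\qquad\lambda(Jw)=0,\qquad d\rho(Jw)=-1.$$
So on this set $T\Sigma$ is the direct sum of $\mathbb Rw\oplus\mathbb RJw$ and the complex hyperplane bundle $\ker d\rho\cap\ker\lambda$. Give the hyperplane bundle any invariant Hermitian metric, and declare $w,Jw$ to be orthonormal and orthogonal to it.

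By patching, we get an invariant Hermitian metric on $\Sigma$ with
$$w^\flat=\lambda,\qquad|\lambda|=|d\rho|=1\qquad\text{on }\{\rho\ge0\}.\tag{3}$$
It is complete, because $\rho$ is proper and $|d\rho|$ is bounded. Fix also an invariant Hermitian metric on $E$.

### 2.2 The basic estimate

For a real covector $\xi$ we have $c(\xi)=\sqrt2\big(\xi^{0,1}\wedge-(\xi^{0,1}\wedge)^*\big)$ and $c(\xi)^2=-|\xi|^2$. Put
$$D=\sqrt2(\bar\partial+\bar\partial^*),\qquad A=\sqrt2\big(\bar\partial\rho\wedge+(\bar\partial\rho\wedge)^*\big).$$
Then $[D,f]=c(df)$ for functions $f$. Since $\lambda^{0,1}=i\bar\partial\rho$, we have $A=-ic(\lambda)$.

Fix an invariant Hermitian Clifford connection $\nabla$ on $S$, with Dirac operator $D^\nabla$. The difference $B=D-D^\nabla$ is an odd symmetric bundle endomorphism.

Let $h:\mathbb R\to[0,\infty)$ be smooth and zero on $(-\infty,1]$. Define
$$\varphi_h=\int_{-\infty}^{\rho}h,\qquad\bar\partial_h=e^{-\varphi_h}\bar\partial\, e^{\varphi_h},\qquad D_h=\sqrt2(\bar\partial_h+\bar\partial_h^*)=D+h(\rho)A .$$

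**Lemma 1.** *There is a continuous nondecreasing function $b\ge1$, independent of $h$, such that all compactly supported smooth invariant forms $u$ satisfy*
$$\|D_hu\|^2\ge\|Du\|^2+\int_\Sigma\big(h^2-b\,(h+|h'|)\big)(\rho)\,|u|^2.$$

*Proof.* By (3), $A^2=1$ on the support of $h(\rho)$. Hence
$$D_h^2=D^2+h^2+h\,(DA+AD)+h'\,c(d\rho)A .$$
On $\{\rho\ge0\}$,
$$[DA+AD,f]=c(df)A+Ac(df)=2i\,w(f).$$
So $DA+AD-2i\nabla_w$ is a bundle endomorphism there.

If $u$ is invariant, then $(\nabla_wu)(x)=\mathcal M^S(\mathbf w(x))u(x)$. Thus $DA+AD$ acts on invariant forms over $\{\rho\ge0\}$ as a fixed bundle endomorphism. Since the sets $\Sigma_c$ are compact, we can choose $b$ so that $b(\rho)$ bounds both this endomorphism and $c(d\rho)A$. ∎

Enlarge $b$ so that $b(\rho)$ also bounds $|B|$ and
$$\nu=|\mathbf w|+|w|+|\nabla^{LC}w|+|\mathcal M^S(\mathbf w)|+1,$$
where $\nabla^{LC}$ is the Levi-Civita connection.

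### 2.3 The weights

Put $\varepsilon(r)=1/(2r\,b(r))$ for $r\ge2$, and $\delta=\varepsilon(5)/2$. Fix a smooth function $h_\infty\ge0$ on $(-\infty,4)$ that vanishes on $(-\infty,1]$ and equals $1/(\delta(4-r))$ on $[2,4)$.

For $3\le a<4$, let $\mathcal W_a$ be the set of smooth functions $h:\mathbb R\to[0,\infty)$ such that:

1. $h=h_\infty$ on $(-\infty,a]$, and $h\le h_\infty$ on $(-\infty,4)$;
2. on $[2,\infty)$, $h$ is positive and $\eta=1/h$ satisfies $\eta\le\varepsilon$ and $|\eta'|\le\varepsilon$.

These sets decrease as $a$ increases. Condition 2 gives
$$b\,(h+|h'|)\le h^2/r,\qquad h\ge2r\,b\qquad(r\ge2).\tag{4}$$

**Lemma 2.** *Let $3\le a<4$, and let $F$ be positive, continuous and nondecreasing on $[5,\infty)$. Then some $h\in\mathcal W_a$ satisfies $h\ge F$ on $[5,\infty)$.*

*Proof.* Consider the smooth positive functions $p$ on $[2,\infty)$ with
$$p=\delta\ \text{ on }[2,a],\qquad p\le\delta\ \text{ on }[a,5],\qquad p(r)\le e^{-r}\min\big(\varepsilon(r),1/F(r)\big)\ \text{ for }r\ge5.$$
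They form a convex set. On this set $\int_a^\infty p$ takes values arbitrarily close to $0$, and also values larger than $\delta(4-a)$. So we can choose $p$ with $\int_a^\infty p=\delta(4-a)$.

Put $\eta(r)=\int_r^\infty p$. Then:

* $\eta=\delta(4-r)$ on $[2,a]$, and $\eta\ge\delta(4-r)$ on $[a,4]$;
* $\eta\le2\delta\le\varepsilon$ on $[2,5]$;
* $\eta\le\min(\varepsilon,1/F)$ on $[5,\infty)$;
* $|\eta'|=p\le\varepsilon$ everywhere.

Take $h=h_\infty$ on $(-\infty,2]$ and $h=1/\eta$ on $[2,\infty)$. ∎

By Lemma 1 and (4), there is a constant $C$, independent of $h\in\mathcal W_3$, such that
$$\|Du\|^2+\tfrac12\|h(\rho)u\|^2\le\|D_hu\|^2+C\|u\|^2_{L^2(\Sigma_2)}.\tag{5}$$

Since the metric is complete, $D_h$ is essentially self-adjoint on compactly supported smooth forms [Ch]. By averaging, the same holds within the invariant forms. We write $D_h$ also for the closure, and (5) extends to its domain.

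By ellipticity and (5), a set bounded in the graph norm is bounded in $H^1_{\rm loc}$ and is uniformly small in $L^2$ near infinity. So $D_h$ has compact resolvent on invariant forms.

The identity $\|D_hu\|^2=2\|\bar\partial_hu\|^2+2\|\bar\partial_h^*u\|^2$ also extends to the domain. Thus $\mathcal H_h=\ker D_h$ is graded by form degree, and its elements are smooth and killed by both $\bar\partial_h$ and $\bar\partial_h^*$. We get a graded map
$$j_h:\mathcal H_h\to H^\bullet,\qquad u\mapsto[e^{\varphi_h}u].$$

### 2.4 Comparison with ordinary cohomology

**Proposition 3.** *The map $j_h$ is an isomorphism for some $h\in\mathcal W_3$.*

*Proof.* **Step 1: $\dim\mathcal H_h\le N$, with $N$ independent of $h\in\mathcal W_3$.**

Since $h(\rho)\ge4$ outside $\Sigma_2$, estimate (5) gives a uniform constant $C_1$ with
$$\|u\|\le C_1\|u\|_{L^2(\Sigma_2)}\qquad(u\in\mathcal H_h).\tag{6}$$
All the operators $D_h$ agree on $\{\rho<3\}$. Let $\mathcal K$ be the Hilbert space of $L^2$ solutions of $D_hu=0$ on that set. The restriction map $\mathcal K\to L^2(\Sigma_2)$ is compact, by interior elliptic estimates and Rellich's lemma.

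By (6), $\mathcal H_h$ embeds in $\mathcal K$ as a subspace on which this compact operator is bounded below by $1/C_1$. So $\dim\mathcal H_h$ is at most the number $N$ of its singular values that are $\ge1/C_1$.

**Step 2: for some $a<4$, the map $j_h$ is injective for all $h\in\mathcal W_a$.**

Suppose not. Then there are $a_n\to4$, $h_n\in\mathcal W_{a_n}$, and $u_n\in\mathcal H_{h_n}$ such that
$$\|u_n\|=1,\qquad e^{\varphi_n}u_n=\bar\partial v_n,$$
where $v_n$ is smooth and $\varphi_n=\varphi_{h_n}$. Pass to a subsequence with $u_n\rightharpoonup u$ weakly in $L^2$. By the compactness in Step 1, the convergence is strong on $\Sigma_2$. Then (6) shows that $u|_{\Sigma_2}\ne0$.

Define $g=\exp\big(-\int_{-\infty}^\rho h_\infty\big)$ on $\{\rho<4\}$, and $g=0$ elsewhere. Since $\int^4h_\infty=\infty$, condition 1 gives
$$e^{-\varphi_n}\to g,\qquad e^{\varphi_n}g\to\mathbf 1_{\{\rho<4\}}$$
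pointwise. It also shows that all these functions take values in $[0,1]$. In particular, $e^{-\varphi_n}u_n\rightharpoonup gu$ weakly in $L^2$.

The equation $\bar\partial_{h_n}^*u_n=0$ says that $\bar\partial^*(e^{-\varphi_n}u_n)=0$. Hence $\bar\partial^*(gu)=0$ on all of $\Sigma$, in the sense of distributions. The form $gu$ has compact support, so
$$0=\langle\bar\partial v_n,gu\rangle=\langle u_n,e^{\varphi_n}g\,u\rangle .$$
By dominated convergence, $e^{\varphi_n}gu\to\mathbf 1_{\{\rho<4\}}u$ strongly in $L^2$. Letting $n\to\infty$ gives $\int_{\{\rho<4\}}|u|^2=0$, a contradiction.

**Step 3: any finitely many classes lie in the image of $j_h$ for some $h\in\mathcal W_a$.**

Represent the classes by closed smooth forms $f_1,\dots,f_k$. By Lemma 2, we can choose $h\in\mathcal W_a$ growing so fast that every $e^{-\varphi_h}f_i$ is in $L^2$.

Let $u=e^{-\varphi_h}f_i$. Since $D_h$ is self-adjoint with compact resolvent, we can write $u=u_0+D_hv$ with $u_0\in\mathcal H_h$. The form $v$ is smooth by ellipticity. Choose compactly supported smooth forms $v_n\to v$ in the graph norm.

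The $L^2$ form
$$\sqrt2\,\bar\partial_h^*v=u-u_0-\sqrt2\,\bar\partial_hv$$
is $\bar\partial_h$-closed, so it is orthogonal to every $\bar\partial^*_hv_n$. These converge to $\bar\partial_h^*v$, which is therefore zero. Thus
$$f_i=e^{\varphi_h}u_0+\sqrt2\,\bar\partial(e^{\varphi_h}v),$$
as required.

Steps 1 and 3 give $\dim H^\bullet\le N$. Now apply Step 3 to a basis of $H^\bullet$, with $a$ as in Step 2. ∎

This proves Theorem A(a).

### 2.5 The index

**Braverman's theorem** [B1, Theorems 2.9 and 5.5]. *Let $K$ act isometrically on a complete Riemannian manifold. Let $S$ be a graded equivariant Clifford module with an invariant Hermitian Clifford connection. Let $\mathbf v$ be an equivariant map to $\mathfrak k$ whose vector field $v$ has compact zero set, and define $\nu$ from $\mathbf v$ as in §2.2. Suppose that $f\ge0$ is smooth and invariant, and that*
$$\frac{f^2|v|^2}{|df||v|+f\nu+1}\to\infty\quad\text{at infinity.}$$
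*Then the $L^2$ kernel of $D^\nabla+ic(fv^\flat)$ has finite multiplicities. Its graded character is the index of the transversally elliptic symbol $c(\xi+v^\flat)$.*

Apply this with $\mathbf v=-\mathbf w$ and $f=h(\rho)$, where $h$ is given by Proposition 3. The growth condition follows from (3), (4) and $\nu\le b(\rho)$. The operator is $D_h-B$.

The symbol is $c(\xi-w^\flat)$. Since $w^\flat=\lambda$ outside a compact set, linear interpolation joins it to $\sigma$ through transversally elliptic symbols.

By (4), $|B|\le h(\rho)/(2\rho)$ outside $\Sigma_2$. Together with (5) and Rellich's lemma, this shows that $B$ is compact from the domain of $D_h$ to $L^2$. So, on invariant forms, $D_h-B$ is self-adjoint on the same domain as $D_h$ and has the same graded index. By essential self-adjointness, its kernel is the full invariant $L^2$ kernel.

The multiplicity of the trivial representation in $\operatorname{Ind}\sigma$ is therefore
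$$\sum_q(-1)^q\dim\mathcal H^q_h=\sum_q(-1)^q\dim H^q .$$
Applying this to each $E\otimes V^*$ shows that the numbers $\chi_V$ are the Fourier coefficients of the generalized function $\operatorname{Ind}\sigma$. This proves Theorem A(b). ∎

## 3. The local formula: proof of Theorem A(c)

Let $U$ be the interior of $\Omega$, and let $p:T^*U\to U$ be the projection. Let $\theta=\sum\xi_a\,dx_a$ be the tautological form. Define $\Phi:T^*U\to\mathfrak k^*$ by $\langle\Phi(x,\xi),Y\rangle=\xi(Y_\Sigma)$, so that $T_K^*U=\Phi^{-1}(0)$.

Define $\beta_\theta$ in the same way as $\beta_\lambda$. For an invariant cutoff $\psi$ equal to $1$ near $\Phi^{-1}(0)$, Paradan's form
$$P_\theta=\psi-d\psi\wedge\beta_\theta$$
is $d_Y$-closed.

**The Paradan–Vergne theorem** ([PV], building on [BV]). *Let $\sigma$ be a transversally elliptic symbol on $U$. For $s\in K$ and small $Y\in\mathfrak k_s$,*
$$\operatorname{Ind}\sigma(se^Y)=\int_{T^*U^s}\Lambda_s(Y)\operatorname{ch}_s(\sigma)(Y)\,P_\theta(Y),\qquad
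\Lambda_s=\frac{\operatorname{Td}(TU^s\otimes_{\mathbb R}\mathbb C)}{\det\big(1-s^{-1}e^{-\Theta^{N_s\otimes_{\mathbb R}\mathbb C}}\big)}.\tag{7}$$
*Here $\operatorname{Td}$ is the equivariant Todd form, and $T^*U^s$ is oriented as in the Atiyah–Singer formula. The form $\operatorname{ch}_s(\sigma)$ is the $s$-twisted equivariant Chern character, supported near the set where $\sigma$ is not invertible. The supports are chosen so that the integrand has compact support.*

We have absorbed the powers of $2\pi i$ into the forms. The one-form called $\omega$ in [PV] is $-\theta$.

Let $\Psi(x,\xi)=(x,\xi+\lambda_x)$. This diffeomorphism is equivariant and preserves $p$, each $T^*U^s$, and its orientation. It pulls $\sigma$ back to the Dolbeault symbol $\sigma_0=c(\xi)$. So (7) becomes
$$\chi(se^Y)=\int_{T^*U^s}\Lambda_s\operatorname{ch}_s(\sigma_0)\,\Psi^*P_\theta,$$
where $\operatorname{ch}_s(\sigma_0)$ is supported in $\{|\xi|\le\epsilon\}$, with $\epsilon$ as small as we wish.

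Choose $\kappa>0$ such that $|\mu|\ge2\kappa$ on a collar of $\partial\Omega$. Take $\psi$ to be a function of $|\Phi|$ that vanishes for $|\Phi|\ge\kappa$. We have $\Phi\circ\Psi=p^*\mu+\Phi$. So for small $\epsilon$, the form $\Psi^*P_\theta$ vanishes on the part of the disc bundle $\{|\xi|<2\epsilon\}$ lying over the collar.

The restriction of $\Psi^*P_\theta$ to the zero section is
$$P_\lambda=\psi_0-d\psi_0\wedge\beta_\lambda,\qquad \psi_0(x)=\psi(x,\lambda_x).$$
The function $\psi_0$ has compact support in $U$ and equals $1$ near $Z$.

Radial contraction of the disc bundle is equivariant, so its homotopy operator is also a homotopy operator for $d_Y$. It writes $\Psi^*P_\theta-p^*P_\lambda$ as $d_Y$ of a form that vanishes over the collar. By Stokes' theorem, we may replace $\Psi^*P_\theta$ by $p^*P_\lambda$.

We now integrate over the fibres. This is the standard computation deriving Riemann–Roch from the index formula ([AS, §4]; see [MQ] for equivariant forms). In terms of the equivariant Chern roots $x_j$ of $TU^s$, and modulo $d_Y$-exact forms,
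$$p_*\operatorname{ch}_s(\sigma_0)=\prod_j\frac{e^{x_j}-1}{x_j}\;\det\big(1-se^{\Theta^{N_s}}\big)\operatorname{tr}\big(se^{\Theta^E}\big).$$
Multiplying by $\Lambda_s$ gives $I_s$. Since $P_\lambda$ is closed and compactly supported, we obtain
$$\chi(se^Y)=\int_{U^s}P_\lambda(Y)\wedge I_s(Y).\tag{8}$$

Finally, $P_\lambda=1+d_Y\big((1-\psi_0)\beta_\lambda\big)$. Stokes' theorem on $\Omega^s$ turns (8) into (1). ∎

## 4. Reductive groups: proof of Theorem B

We use Heinzner's analytic form of the Kempf–Ness theorem [He], [HH]:

*Let $X$ be a Stein $G$-manifold with a smooth $K$-invariant strictly plurisubharmonic exhaustion, and let $\mu_X$ be the associated moment map. Then the natural map $\mu_X^{-1}(0)/K\to X/\!\!/G$ is a homeomorphism.*

**Construction of $\rho$.** Cover $Q$ by Stein open sets $U_1,\dots,U_N$ with Stein preimages $X_i$. By averaging, choose on each $X_i$ a smooth $K$-invariant strictly plurisubharmonic exhaustion $\rho_i\ge0$, with moment map $\mu_i$. Let $\gamma_i$ be a smooth partition of unity on $Q$ with $\operatorname{supp}\gamma_i\subset U_i$. Put
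$$\rho=\sum_i(\gamma_i\circ\pi)\,\rho_i .$$

At each point some $\gamma_i$ is at least $1/N$. So $\{\rho\le c\}$ is a closed subset of the compact set $\bigcup_i\{\rho_i\le Nc\}$, and $\rho$ is an exhaustion.

The function $\rho$ need not be plurisubharmonic. It is plurisubharmonic *along each $G$-orbit*, because the functions $\gamma_i\circ\pi$ are constant on orbits.

**A compact set meeting every orbit closure.** By the quoted theorem, the set
$$C=\bigcup_i\big(\mu_i^{-1}(0)\cap\pi^{-1}(\operatorname{supp}\gamma_i)\big)$$
is compact. Given $x\in\Sigma$, choose $i$ with $\gamma_i(\pi(x))>0$. The closure $\overline{Gx}$ lies in the fibre $\pi^{-1}(\pi(x))\subset X_i$. So $\rho_i$ attains a minimum on $\overline{Gx}$, at some point $y$. Then $\mu_i(y)=0$, and hence $y\in C\cap\overline{Gx}$.

**Compactness of $Z$.** Suppose that $\mu(x)=0$, and let $Y\in\mathfrak k$. The function $z\mapsto\rho(e^{zY}x)$ on $\mathbb C$ is subharmonic and independent of $\operatorname{Re}z$. So $t\mapsto\rho(e^{itY}x)$ is convex. Its derivative at $0$ is $-\langle\mu(x),Y\rangle=0$.

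Since $G=K\exp(i\mathfrak k)$, it follows that $x$ minimizes $\rho$ on $\overline{Gx}$. Therefore $\rho(x)\le\max_C\rho$. So $Z$ is compact and $\rho$ is taming.

**Additional symmetries.** The last argument used only that $\rho$ is a $K$-invariant exhaustion which is plurisubharmonic along $G$-orbits. These properties survive averaging over $K'$. The zero set of the moment map of $K\times K'$ is a closed subset of that of $K$. So the averaged function is taming for $K\times K'$.

**Sheaf cohomology.** The sheaves $U\mapsto(\Omega^{0,q}(\pi^{-1}U,E)\otimes V^*)^K$ on $Q$ are fine. Small Stein open sets in $Q$ have Stein preimages. By Cartan's Theorem B and averaging over $K$, these sheaves resolve the sheaf of $K$-invariant holomorphic sections. A $K$-invariant holomorphic section on a $G$-invariant open set is $G$-invariant. This gives the stated isomorphism. ∎

## 5. Circle actions

### 5.1 Proof of Theorem C

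The action on the compact manifold $\partial\Omega$ is locally free, so only finitely many $s$ have fixed points there.

Write $Y=z\in i\mathbb R$, and put
$$a_s(z)=\int_{\Omega^s}I_s(z),\qquad g_s^\pm(z)=\sum_{j\ge0}z^{-j-1}\int_{X^s_\pm}\frac\alpha{2\pi}\wedge\Big(\frac{d\alpha}{2\pi}\Big)^{j}\wedge I_s(0).$$
The function $a_s$ extends holomorphically near $0$, and the $g_s^\pm$ are Laurent polynomials.

Near $\partial\Omega$ we have $\lambda\wedge(d\lambda)^j=\mu^{j+1}\alpha\wedge(d\alpha)^j$ and $2\pi i\langle\mu,Y\rangle=2\pi\mu z$. So (1) reads
$$\chi(se^z)=a_s(z)+g_s^+(z+0)+g_s^-(z-0),\tag{9}$$
where $z\pm0$ denotes the boundary value from $\pm\operatorname{Re}z>0$.

For small $z\neq0$, the integrand of (8) is smooth, $d_Y$-closed and compactly supported. It equals $I_s(z)$ near the fixed set of $S^1$. The localization formula [BGV, Theorem 7.13] gives
$$\chi(se^z)=\sum_F\int_F\frac{I_s(z)}{\det\Theta^{N_{F/\Sigma^s}}(z)}=f(se^z),\qquad f=\sum_Ff_F .$$
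Hence $a_s+g_s^++g_s^-=f(se^z)$ as meromorphic functions near $z=0$.

Let $f_<(t)=\lim_{r\uparrow1}f(rt)$, a generalized function on $S^1$. By (9),
$$(\chi-f_<)(se^z)=g_s^+(z+0)-g_s^+(z-0).$$
So $\chi-f_<$ is supported at the finitely many $s$ with $X_+^s\ne\emptyset$.

Now pair with $t^m\,dt/(2\pi it)$ on the unit circle.

* The pairing of $\chi$ is $\chi_m$.
* The only possible pole of $f$ in the open unit disc is $0$. So the pairing of $f_<$ is $\operatorname{Res}_{t=0}t^{m-1}f(t)\,dt$.
* The part of $\chi-f_<$ supported at $s$ contributes
$$\operatorname*{Res}_{z=0}\;s^me^{mz}g_s^+(z)\,dz=s^m\int_{X_+^s}\frac\alpha{2\pi}\wedge e^{m\,d\alpha/2\pi}\wedge I_s(0).$$

This proves (2). ∎

### 5.2 The formula of Cheng, Hsiao and Tsai

In the setting of [CHT], $Q=\Sigma/\mathbb C^*$ is a compact orbifold. Over an orbifold chart $\tilde U/\Gamma$, the manifold $\Sigma$ is $(\mathbb C^*\times\tilde U)/\Gamma$. So $Q$ is an analytic Hilbert quotient.

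The complex of [CHT] consists of the horizontal forms of $\mathbb C^*$-weight $m$. By the Dolbeault lemma on the charts, it is a fine resolution of the sheaf on $Q$ of holomorphic sections of weight $m$. By §4, so is our complex. The inclusion of complexes is therefore an isomorphism on cohomology, and their index is our $\chi_m$.

Let $L_\Sigma\subset T\Sigma$ be the line bundle tangent to the orbits. Let $l>0$ be the function of [CHT] satisfying $l(tx)=|t|^2l(x)$. Then $\rho=l+1/l$ is taming, with $\mu=2(l-1/l)$. There are no fixed points, $X_+$ is a level set of $l$, and
$$\alpha=\tfrac12d^c\log l,\qquad \frac{d\alpha}{2\pi}=-c_1(L_\Sigma,\|\cdot\|).$$

Use the Chern connections of $\mathbb C^*$-invariant metrics on $E$ and $T\Sigma/L_\Sigma$. On $L_\Sigma$, use the flat connection for which $\zeta$ is parallel. All these connections have zero moment, and their characteristic forms come from $Q$.

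The form $\alpha/2\pi$ has integral $1$ over a parametrized circle orbit. Likewise, the form $d\hat v_m$ of [CHT] has integral $1$ over a parametrized $\mathbb C^*$-orbit. So (2) becomes
$$\chi_m=\sum_ss^m\int_{\Sigma^s}\frac{\operatorname{Td}(T\Sigma^s/L_\Sigma)\,\operatorname{tr}\big(se^{\frac i{2\pi}R^E}\big)\,e^{-mc_1(L_\Sigma)}}{\det\big(1-s^{-1}e^{-\frac i{2\pi}R^{N_s}}\big)}\wedge d\hat v_m .$$
This is [CHT, Theorem 1.1(ii)], with the singular terms in the Todd form derived in their §8.4 for Kähler quotients.

### 5.3 An example with a fixed point

Let $\Sigma=\mathbb P^2\setminus\{[0:1:0],[0:0:1]\}$, with the action $[x_0:tx_1:t^{-1}x_2]$ and $E$ trivial. The Hilbert quotient is the map $[x_0^2:x_1x_2]$ onto $\mathbb P^1$.

The single fixed point has $f(t)=-t/(1-t)^2$, so its residue in (2) is $\min(m,0)$. The set $X_+$ is a sphere around $[0:1:0]$, where the weights are $(-1,-2)$. It contributes $\frac34-\frac m2+\frac{(-1)^m}4$. Thus
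$$\chi_m=1-\lceil|m|/2\rceil .$$

We can check this with the cover by $\{x_0\ne0\}$ and $\{x_1x_2\ne0\}$. The space $H^0$ consists of the constants. A basis of the weight $m$ part of $H^1$ is given by the monomials $x_0^{-b-c}x_1^bx_2^c$ with
$$b-c=m,\qquad b+c>0,\qquad \min(b,c)<0.$$
For $m\neq0$ there are $\lceil|m|/2\rceil-1$ of them, and for $m=0$ there are none. This agrees with the formula.

This function of $m\in\mathbb Z$ is not a quasi-polynomial. So no formula consisting only of Kawasaki-type terms can give it.

## 6. Manifolds with boundary: proof of Theorem D

Let $\mu_r$ be the moment map of $d^cr$. By hypothesis, its zero set in $\overline M$ is a compact subset of $M$. The function $\rho=-\log(-r)$ has $d^c\rho=d^cr/(-r)$, so it is taming on $M$.

The forms $\beta_\lambda$ and $\alpha$ do not change when $\lambda$ is multiplied by a positive invariant function. We may therefore compute them from $d^cr$, and they are smooth up to $\partial M$. Letting $c\to\infty$ in (1) and (2) gives these formulas with $\Omega=\overline M$.

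It remains to compare the two cohomologies. As before, assume that $V$ is trivial. Choose a smooth equivariant map $\mathbf w:\overline M\to\mathfrak k$ equal to $\mu_r/|\mu_r|^2$ near $\partial M$, and let $w$ be its vector field. Then $dr(Jw)=-1$ near $\partial M$. So the flow $\phi_t$ of $Jw$ exists for $t\ge0$, and $\phi_t(\overline M)\subset M$ for $t>0$.

Let $\iota$ be contraction of $(0,q)$-forms with the vector field $-2i\,w^{0,1}=Jw-iw$. Then
$$\bar\partial\iota+\iota\bar\partial=\nabla_{Jw}-i\nabla_w+(\text{order zero}).$$
As in Lemma 1, $\nabla_w$ has order zero on invariant forms. So on invariant forms $\bar\partial\iota+\iota\bar\partial$ agrees with an invariant operator
$$P=\nabla_{Jw}+(\text{order zero}).$$

The equation $\partial_tu_t=Pu_t$, with $u_0=u$, is a linear ordinary differential equation along the flow lines. On either $M$ or $\overline M$, it has a unique solution for $t\ge0$, of the form
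$$(T_tu)(x)=G_t(x)\,u(\phi_t(x)),$$
where the linear maps $G_t(x)$ depend smoothly on $(t,x)\in[0,\infty)\times\overline M$. In particular, $T_1$ sends forms smooth on $M$ to forms smooth on $\overline M$.

By uniqueness, $T_t$ preserves invariant forms. On these forms $P$ commutes with $\bar\partial$, so $T_t$ does too, again by uniqueness. Hence, on the invariant complexes of both $M$ and $\overline M$,
$$T_1-1=\bar\partial R+R\bar\partial,\qquad R=\iota\int_0^1T_t\,dt .$$
Thus $T_1$ is a homotopy inverse to restriction from $\overline M$ to $M$. ∎
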